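\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\U}{\mathcal U}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[The Cubic Moment beyond the Square-root Barrier]{The Cubic Moment of Maass-form $L$-functions beyond the Square-root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qi proved that the cubic moment of central $L$-values of Maass forms, taken over a smooth spectral window of length $M\geqslant T^{\eta}$ at height $T$, has error term $O(T^{1+\eps})$. This is the square-root bound of Ivi\'c's strong conjecture, and Qi suggested that it is optimal. We improve it to $O(T^{1-\delta})$ for every $\eta>0$. We also show that, for $M>T^{1/3+\eta}$, the moment is approximated by four times a sum of the divisor function $d_4(n)$. This yields an explicit oscillating secondary term and shows that the true exponent of the smoothed error term, in mean square, is $3/4$. The main ingredient is a power saving over the large sieve for an oscillatory fourth moment of the Riemann zeta function.
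\end{abstract}

\subjclass[2020]{11F66, 11M06, 11N37}
\keywords{Maass cusp forms, the cubic moment, the Piltz divisor problem, the large sieve.}

\maketitle

\section{Introduction}

\subsection{The Error Term in Ivi\'c's Cubic Moment}

Let $f$ run over an orthonormal basis of even Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Write $t_f>0$ for the spectral parameter, $\lambda_f(n)$ for the Hecke eigenvalues, and $\omega_f=2/L(1,\mathrm{Sym}^2f)$ for the harmonic weight. The cubic moment is
\[
\mathscr M_3(T)=\sum_{t_f\leqslant T}\omega_fL(\tfrac12,f)^3+\frac2\pi\int_0^T\frac{|\zeta(\frac12+ir)|^6}{|\zeta(1+2ir)|^2}\,dr,
\]
and its error term is
\begin{equation}\label{E3}
E_3(T)=\mathscr M_3(T)-\frac8{\pi^2}\int_0^TS\Big(\log\frac r{2\pi}\Big)r\,dr .
\end{equation}
Here, in terms of the Stieltjes constants,\footnote{The term $3\gamma\gamma_1$ is misprinted as $3\gamma_1$ in the arXiv version of \cite{Qi}.}
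\[
S(X)=\tfrac13X^3+2\gamma X^2+(3\gamma^2-2\gamma_1)X+\gamma^3-3\gamma\gamma_1+\tfrac12\gamma_2 .
\]
We extend $E_3$ to an odd function and define
\[
E_3^\natural(T,M)=\int_{-\infty}^\infty e^{-(r-T)^2/M^2}dE_3(r),\quad
E_3(T,M)=\frac1{\sqrt\pi}\int_{-\infty}^\infty E_3(T+My)e^{-y^2}dy .
\]
The first is the error term for the cubic moment over a Gaussian window of length $M$. The second is the error term for $\mathscr M_3(T)$ when the cut-off is smoothed over a length $M$.

Ivi\'c \cite{Iv3} proved $E_3(T)\ll T^{8/7+\eps}$ and conjectured the exponent $1$, in line with the square-root error terms predicted in \cite{CFKRS}. Qi \cite{Qi} proved this conjecture, together with
\begin{equation}\label{Qi}
E_3^\natural(T,M)\ll T^{1+\eps},\qquad T^\eps\leqslant M\leqslant T^{1-\eps}.
\end{equation}
He traced \eqref{Qi} to the fourth moment of $\zeta(\frac12+it)$, whose order of magnitude is known, and for this reason regarded \eqref{Qi} as probably optimal. He also asked whether the error contains a lower order term.

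We show that \eqref{Qi} can be improved by a power of $T$ throughout its range, and we find the lower order term.

\subsection{Main Results}

Fix $0<\eta\leqslant1/10$. Implied constants may depend on $\eta$ and $\eps$.

\begin{thm}\label{thm1}
There is an effective $\delta=\delta(\eta)>0$ such that, for $T^\eta\leqslant M\leqslant T^{1-\eta}$,
\[
E_3^\natural(T,M)\ll T^{1-\delta},\qquad E_3(T,M)\ll T^{1-\delta}.
\]
For $T^{1/2+\eta}\leqslant M\leqslant T^{1-\eta}$, both error terms are $O(T^\eps)$.
\end{thm}

Expanding $\zeta(s)^4$ at $s=1$ gives
\begin{equation}\label{res}
\mathop{\rm Res}_{s=1}\zeta(s)^4x^{s-1}=4S(\log\sqrt x).
\end{equation}
So the main term in \eqref{E3} is exactly four times the main term of $\sum_{n\leqslant(T/2\pi)^2}d_4(n)$. The agreement extends to the error terms.

\begin{thm}\label{thm2}
Let $k(r)=e^{-(r-T)^2/M^2}+e^{-(r+T)^2/M^2}$. For $T^{1/3+\eta}\leqslant M\leqslant T^{1-\eta}$,
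\begin{equation}\label{d4}
\int_0^\infty k(r)\,d\mathscr M_3(r)=4\sum_{n=1}^\infty d_4(n)k(2\pi\sqrt n)+O\Big(\frac{T^{2+\eps}}{M^3}+\frac M{T^{1-\eps}}\Big).
\end{equation}
For $M\asymp\sqrt T$, up to an error $O(T^{1/2+\eps})$, $E_3^\natural(T,M)$ equals
\begin{equation}\label{secondary}
-\frac{4M}{\sqrt\pi}\Big(\frac T{2\pi}\Big)^{1/4}\sum_{n=1}^\infty\frac{d_4(n)}{n^{3/8}}e^{-2\pi\sqrt nM^2/T}\cos\Big(4\sqrt{2\pi T}\,n^{1/4}-\frac\pi4\Big).
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
For $X^\eta\leqslant M\leqslant\sqrt X$ we have
\[
X^{3/2}\ll\frac1X\int_X^{2X}E_3(T,M)^2\,dT\ll X^{3/2+\eps}.
\]
\end{thm}

\begin{cor}\label{cor}
We have $E_3(T)=\Omega_\pm(T^{3/4})$. On the other hand, for some $\delta=\delta(\eta)>0$, every interval $[T,T+T^\eta]$ contains a point at which $E_3$ is $O(T^{1-\delta})$.
\end{cor}

Theorem \ref{thm1} rests on the following estimate.

\begin{thm}\label{thm4}
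Let $K\geqslant2$ and $T\geqslant K^{1+\eta}$. Let $W$ be supported in $[\frac12,2]$, and let $\phi$ be a real function with
\[
\phi'(t)=2\log(t/T)+K^{-\eta}\beta(t/K),\qquad K/8\leqslant t\leqslant8K,
\]
where $W^{(n)},\beta^{(n)}\ll_n1$ for all $n\geqslant0$. Then, for some effective $\delta=\delta(\eta)>0$,
\[
\int W(t/K)\,|\zeta(\tfrac12+it)|^4e^{i\phi(t)}\,dt\ll K^{1-\delta}.
\]
\end{thm}

\subsection{Earlier Work and Our Method}

The duality between the cubic moment and the fourth moment of $\zeta$ is due to Motohashi \cite{Mo}. The direction needed here is implicit in Conrey--Iwaniec \cite{CI} and Ivi\'c \cite{Iv2}. It was made explicit by Petrow \cite{Pe} and Frolenkov \cite{Fr} for holomorphic forms, and by Kwan \cite{Kw} for Maass forms. Proposition \ref{dual} below is a version of this known formula, with a kernel that is easy to analyze. Like Ivi\'c and Frolenkov, we start from the twisted second moment.

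Roughly speaking, $E_3^\natural(T,M)$ is $M$ times the integral in Theorem \ref{thm4}, with $K=T/M$. Taking absolute values, or applying the large sieve, gives \eqref{Qi}. For $M$ beyond $T^{1/3}$ one can do better with the Vorono\"i formula for $d_4(n)$, but for shorter windows the dual sum is too long. The same large sieve barrier occurs in the level aspect; see Mujdei \cite{Mu}.

We write each factor $|\zeta|^2$ as a sum over fractions $a/b$, so that the integral becomes an inner product of two vectors. Since $T/K$ is large, the fractions in at least one factor are large, and the corresponding vector is almost invariant under $a/b\mapsto a/b+1$. Relative to the size of $a/b$, this symmetry is close to the identity.

Suppose that both vectors have such a symmetry. Each application of Cauchy--Schwarz then replaces the discrepancy between the two symmetries by a commutator, which is smaller. After boundedly many steps the two symmetries differ only by a small non-zero phase, and this forces near orthogonality. If only one vector has such a symmetry, then the other is a sum over Farey fractions of moderate size. We use its $\mathrm{SL}_2(\mathbb Z)$-structure to compare the first vector with its own M\"obius transforms.

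The first step is an operator form of van der Corput's differencing, combined with the shrinking of commutators familiar from Zassenhaus' lemma. Its conclusion resembles the fractal uncertainty principle \cite{BD}. The second step borrows the Farey dissection of Bombieri--Iwaniec \cite{BI} and Jutila \cite{Ju}. Mean value bounds have recently been surpassed in large value problems by Guth--Maynard \cite{GM} and de Faveri--Pandey \cite{FP}; we do not use their results.

\subsection{Remarks}

We do not improve Qi's pointwise bound for the unsmoothed $E_3(T)$. Since $E_3$ jumps by $\omega_fL(\frac12,f)^3$ at $t_f$, any power saving would improve Ivi\'c's Weyl bound $L(\frac12,f)\ll t_f^{1/3+\eps}$. Our argument stops at $M=T^{o(1)}$, where neither vector need have a symmetry close to the identity.

The value of $\delta$ given by the proof is very small. Theorem \ref{thm3} suggests that $E_3(T)\ll T^{3/4+\eps}$.

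\section{Preliminaries}

\subsection{Conventions and Test Functions}

Let $T^\eta\leqslant M\leqslant T^{1-\eta}$, and write $s=\sigma+it$. A quantity is \emph{negligible} if it is $O(T^{-A})$, where $A$ is any constant prescribed in advance. A function is \emph{inert} if it is bounded along with all its derivatives with respect to the logarithms of its variables. We use repeated partial integration and stationary phase as in \cite[\S8]{BKY} and \cite{KPY}.

Fix a smooth $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Mellin transform $\wt V(z)$ decays rapidly in vertical strips, and its only pole is a simple pole at $z=0$ of residue $1$.

For $j\in\{0,1\}$ put
\[
k(r)=\sum_\pm\Big(\frac{\pm r-T}M\Big)^je^{-(\pm r-T)^2/M^2},\qquad R_j(T,M)=\int_0^\infty k(r)\,dE_3(r).
\]
Then $R_0=E_3^\natural$, and
\begin{equation}\label{grad}
\frac{\partial E_3(T,M)}{\partial T}=\frac{R_0(T,M)}{\sqrt\pi M},\qquad\frac{\partial E_3(T,M)}{\partial M}=\frac{R_1(T,M)}{\sqrt\pi M}.
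\end{equation}
We also need the entire function
\[
k^*(s)=\int_0^\infty k(r)\big(1-V(4r/T)\big)(r/2\pi)^{-2s}r\,dr,
\]
which is $O((T+|t|)^{-A})$ for $|t|\geqslant T^{1+\eps}/M$.

Let $J$ be an integer, large in terms of all other constants. Put $h(r)=k(r)-e^{-r^2}P(r^2)$, where $P$ is the polynomial of degree less than $J$ for which
\begin{equation}\label{zeros}
h\big(\pm i(n+\tfrac12)\big)=0,\qquad0\leqslant n<J.
\end{equation}
The coefficients of $P$ are real and negligible.

\subsection{Kuznetsov--Motohashi Formula}

For $\sigma<C+\frac12$ define
\[
h^*(s)=\int_{\mathrm{Im}\,r=-C}rh(r)\frac{\Gamma(\frac12-s+ir)}{\Gamma(\frac12+s+ir)}\,dr .
\]
Let $\Phi^\pm(x)$ be the inverse Mellin transforms, along $\sigma=\frac14$, of
\[
\wt\Phi^-(s)=\frac{2i\,\Gamma(s)^2h^*(s)}{\pi^2\sin\pi s},\qquad\wt\Phi^+(s)=\cos(\pi s)\wt\Phi^-(s).
\]
With $\tau_{ir}(\ell)=\sum_{ab=\ell}(a/b)^{ir}$, the twisted second moment is
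\[
\mathscr H(\ell)=\sum_f\omega_f\lambda_f(\ell)L(\tfrac12,f)^2h(t_f)+\frac1\pi\int_{-\infty}^\infty\tau_{ir}(\ell)\frac{|\zeta(\frac12+ir)|^4}{|\zeta(1+2ir)|^2}h(r)\,dr .
\]
The following is \cite[Lemma 3.8]{Mo}; see also \cite[(3.6)]{Iv3}. In the notation there, $\Phi^\pm(x)=\pi^{-3}x^{-1/2}\Psi^\pm(x;h)$.

\begin{lem}\label{KM}
Let $h$ be even and entire, of Gaussian decay in horizontal strips, with $h(\pm i/2)=0$. Then
\begin{align*}
\sqrt\ell\,\mathscr H(\ell)={}&\frac{4d(\ell)}{\pi^2}\int_0^\infty h(r)r\tanh(\pi r)\Big(\Re\frac{\Gamma'}\Gamma(\tfrac12+ir)+\gamma-\log(2\pi\sqrt\ell)\Big)dr\\
&+\sum_{m\geqslant1}d(m)d(m+\ell)\Phi^+\Big(\frac m\ell\Big)+\sum_{1\leqslant m\ne\ell}d(m)d(|m-\ell|)\Phi^-\Big(\frac m\ell\Big)\\
&-\tfrac12d(\ell)\Phi^-(1)-12\pi^{-2}i\,\sigma_1(\ell)h'(-i/2).
\end{align*}
\end{lem}

\subsection{Mean Values and the Large Sieve}

We use the bounds
\begin{equation}\label{means}
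\int_0^K|\zeta(\tfrac12+it)|^4dt\ll K^{1+\eps},\qquad\int_0^K|\zeta(\tfrac58+it)|^8dt\ll K^{1+\eps}.
\end{equation}
The second is due to Heath-Brown \cite{HB}; see also \cite[Theorem 8.4]{Iv1}. For real points $v_n$ at mutual distance at least $\Delta$, Gallagher's inequality \cite{Ga} states that
\begin{equation}\label{Gal}
\sum_n|F(v_n)|^2\ll\Delta^{-1}\|F\|^2+\|F\|\,\|F'\|,
\end{equation}
with norms taken in $L^2(\mathbb R)$.

\subsection{Weyl Quantization}

Let $0<\hbar<1$ and $B\geqslant2$. We write $X\lesssim Y$, or $X=O^*(Y)$, if the norm of $X$ is at most $CB^CY$ for some $C$ independent of $\hbar$ and $B$. A function is \emph{tame} if it and each of its derivatives are $O^*(1)$. A \emph{symbol} is a tame function $p(v,\xi)$ supported in $|v|+|\xi|\lesssim1$.

Let $\Op(p)$ be the operator on $L^2(\mathbb R)$ with kernel
\[
\frac1\hbar\,\check p\Big(\frac{v+v'}2,\frac{v-v'}\hbar\Big),\qquad\check p(v,w)=\frac1{2\pi}\int p(v,\xi)e^{iw\xi}d\xi .
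\]
It is self-adjoint if $p$ is real. Put $D=-i\hbar\,\partial_v$ and $H_p=(\partial_\xi p)\partial_v-(\partial_vp)\partial_\xi$.

\begin{lem}\label{calc}
{\rm(1)} For tame $p,p'$ we have $\Op(p)=O^*(1)$ and
\[
\Op(p)\Op(p')=\Op(pp')+O^*(\hbar),\quad\frac i\hbar[\Op(p),\Op(p')]=\Op(H_pp')+O^*(\hbar).
\]
{\rm(2)} Let $p$ be a symbol. Then $G\,\Op(p)=\Op(p')G+O^*(\hbar)$ in each of the following cases:
\begin{itemize}
\item $G=e^{i\varphi(D)/\hbar}$ and $p'(v,\xi)=p(v+\varphi'(\xi),\xi)$, where $\varphi$ is real and $\varphi'$ is tame;
\item $Gu=u\circ m$ and $p'=p\circ\wt m$, where $\wt m(v,\xi)=(m(v),\xi/m'(v))$ and $m$ is a diffeomorphism of $\mathbb R$ with $m(0)\lesssim1$ and with $m'$, $1/m'$ tame.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is \cite[Theorems 4.18 and 4.23]{Zw}. The errors are bilinear in $(p,p')$ and involve finitely many derivatives, so the dependence on $B$ is polynomial.

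In the second case of (2), Taylor's formula at $(v+v')/2$ shows that the kernels of $G\,\Op(p)G^{-1}$ and $\Op(p')$ differ by $O^*((1+|v-v'|/\hbar)^{-2})$. Now apply Schur's test. The first case is the same on the Fourier side, where conjugation by $G$ multiplies the kernel by $e^{i(\varphi(\xi)-\varphi(\xi'))/\hbar}$.
\end{proof}

\section{Analysis for the Mellin Transforms}

By the reflection formula, for $\sigma<\frac12$,
\begin{equation}\label{refl}
\wt\Phi^-(s)=\frac2{\pi^3}\Gamma(s)^2\int_{-\infty}^\infty rh(r)\sinh(\pi r)\Gamma(\tfrac12-s+ir)\Gamma(\tfrac12-s-ir)\,dr .
\end{equation}
Put $g(y)=\int_{-\infty}^\infty rh(r)\tanh(\pi r)e^{-2iry}dr$. Then
\begin{equation}\label{Abel}
\Phi^+(x)=\frac4{\pi^2}\int_{\sinh y>\sqrt x}\frac{g(y)\,dy}{\sqrt{\sinh^2y-x}} .
\end{equation}
Indeed, two beta integrals show that the right side has Mellin transform
\[
\frac2{\pi^2}\Gamma(s)^2\int_{-\infty}^\infty rh(r)\tanh(\pi r)\frac{\Gamma(\frac12-s+ir)}{\Gamma(\frac12+s+ir)}\,dr,
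\]
and this is $\cos\pi s$ times \eqref{refl}.

\begin{lem}\label{Phi}
For $-\frac12\leqslant\sigma\leqslant J$, the function $\wt\Phi^-(s)$ is holomorphic except at $s=0$, and
\begin{align}
\wt\Phi^-(s)&\ll MT^{1-2\sigma}(1+|s|)^{O(1)}e^{-\pi|t|},&&|s|\geqslant\tfrac14,\label{crude}\\
\wt\Phi^-(s)&=\frac{4\Gamma(s)^2}{\pi^2(2\pi)^{2s}}\Big(k^*(s)+O\Big(\frac{M(1+|s|)^3}{T^{1+2\sigma}}\Big)\Big),&&|s|\leqslant T^{2/3}.\label{Stir}
\end{align}
Moreover,
\begin{equation}\label{deriv}
(x\partial_x)^n\Phi^-(x)\ll T^2x^{-1/4},\qquad(x\partial_x)^n\Phi^+(x)\ll T^{n+3}x^{-1/4},
\end{equation}
and $\Phi^\pm(x)\ll T^{-A}(1+x)^{-A}$ for $x\geqslant x_0=T^{3\eps}/M^2$.
\end{lem}

\begin{proof}
For an integer $0\leqslant n\leqslant J$, the integrand of $h^*(n)$ is odd, and it is entire by \eqref{zeros}. Hence $h^*(n)=0$, which gives the holomorphy.

By Stirling's formula, the gamma quotient in $h^*(s)$ is
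\[
\ll(1+|s|)^{O(1)}(1+|r|)^{-2\sigma}e^{\pi|t|}.
\]
For $|r|\asymp T$ and $|s|\ll T^{2/3}$ it equals $(ir)^{-2s}(1+O((1+|s|)^3/T^2))$. This proves \eqref{crude} and \eqref{Stir} away from the integers, and the maximum principle covers the rest.

The first bound in \eqref{deriv} follows from \eqref{crude}. The second follows from \eqref{refl}, which gives $\wt\Phi^+(\frac14+it)\ll T^2(1+|t|/T)^{-A}$. Shifting the contour to $\sigma=J$ gives $\Phi^-(x)\ll MT(T^2x)^{-J}$, which proves the last assertion for $\Phi^-$.

For $y\geqslant0$ write $g=g_0+g_1$, where
\begin{equation}\label{g0}
g_0(y)=MT\,V(My/T^\eps)\sum_\pm e^{\mp2iTy}G(\pm My)
\end{equation}
and $G(y)=\int(1+Mx/T)x^je^{-x^2-2ixy}dx$. The function $G$ is uniformly Schwartz, and $g_1$ is negligible. By \eqref{zeros} we may shift the contour to get $g(y)\ll T^2e^{-2Jy}$, so in fact $g_1(y)\ll T^{-A}e^{-Ay}$. Thus $g_1$ contributes $O(T^{-A}x^{-1/4}(1+x)^{-A/3})$ to \eqref{Abel}, while $g_0$ contributes nothing for $x\geqslant x_0$.
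\end{proof}

The kernel of the dual moment will be $\Xi(s)=\Xi(s,0)$, where
\[
\Xi(s,z)=\sum_\pm\int_0^\infty V(4x)\Phi^\pm(x)x^{s-1}(1\pm x)^{z-s}dx .
\]
Real parts are bounded in what follows. Partial integration in $\log(x/(1\pm x))$ gives
\begin{equation}\label{Xidecay}
\Xi(s,z)\ll T^3\big((T+|z|)/|s|\big)^n,\qquad\sigma\geqslant\tfrac12 .
\end{equation}
The difference $\Xi(s,z)-\wt\Phi^+(s)-\wt\Phi^-(s)$ is given by integrals that converge for $\sigma\geqslant-\frac12$. This continues $\Xi(s,z)$ to that region, with a pole only at $s=0$ and with polynomial bounds away from it.

\begin{lem}\label{small}
Let $z$ be bounded. The polar part of $\zeta(s)^2\Xi(s,z)$ at $s=1$ is negligible. For $|\sigma|\leqslant\frac12$ and $T^{-\eps}\leqslant|s|\leqslant\min(T^{2/3},M^2T^{-4\eps})$,
\begin{equation}\label{Xismall}
\zeta(s)^2\Xi(s,z)=\frac2{\pi^2}\zeta(1-s)^2k^*(s)+O\Big(|\zeta(s)|^2\frac{M(1+|s|)^{2\sigma+2}}{T^{1+2\sigma-2\eps}}\Big).
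\end{equation}
For $\sigma\geqslant\frac12$ and $|t|\leqslant T^\eps$, we have $\Xi(s)\ll M(|s|/T)^{2\sigma-1}$.
\end{lem}

\begin{proof}
If $|s|\leqslant M^2T^{-4\eps}$, then $(1+|z-s|)x_0\ll T^{-\eps}$. So we may expand $(1\pm x)^{z-s}$ to a large fixed order $n_0$ and then remove $V(4x)$. Since $\wt\Phi^+(s+n)=(-1)^n\cos(\pi s)\wt\Phi^-(s+n)$, we obtain
\[
\Xi(s,z)=(1+\cos\pi s)\sum_{n<n_0}(-1)^n\binom{z-s}n\wt\Phi^-(s+n)+O(T^{-A}),
\]
with a holomorphic error term. The factor $1+\cos\pi s$ has a double zero at $s=1$, which proves the first assertion.

By \eqref{Stir}, for $|s+n|\geqslant\frac12$ the $n$-th term contributes
\[
\ll MT^{1-2\sigma}(1+|s|)^{2\sigma-1}\big((1+|s|)^3/T^2\big)^n .
\]
This gives the last assertion. For \eqref{Xismall}, insert \eqref{Stir} in the term $n=0$ and use $\zeta(1-s)=2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)\zeta(s)$.
\end{proof}

Since $\Xi(\bar s)=\overline{\Xi(s)}$, it is enough to consider positive $t$.

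\begin{lem}\label{large}
For fixed $\sigma\geqslant\frac12$ and $t\geqslant T^\eps$,
\[
\Xi(s)=M(t/T)^{2\sigma-1}W(t,T)e^{i\phi(t,T)}+O((T+t)^{-A}).
\]
Here $W$ is inert and vanishes for $t>T^{1+2\eps}/M$, and
\begin{equation}\label{phase}
\frac{\partial\phi}{\partial t}=2\log\frac{2t}{T+\sqrt{T^2+4t^2}},\qquad\frac{\partial\phi}{\partial T}=-\operatorname{arcsinh}\frac{2t}T .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Xidecay} we may assume $t\leqslant T^2$. The part of $\Xi(s)$ with $\Phi^-$ is negligible, by \eqref{deriv} and partial integration. In the other part we use \eqref{Abel} and replace $g$ by $g_0$, after which $V(4x)$ is redundant. The substitution $x/(1+x)=w\tanh^2y$ gives
\[
\int_0^{\sinh^2y}\frac{x^{s-1}(1+x)^{-s}}{\sqrt{\sinh^2y-x}}dx=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)}\frac{(\tanh y)^{2s}}{\sinh y}\sum_{n\geqslant0}\frac{(\frac12)_n(s)_n}{n!\,(s+\frac12)_n}\tanh^{2n}y .
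\]
On the support of $g_0$, the series is inert in $t$ and $y$. The gamma quotient is $t^{-1/2}$ times an inert function.

By \eqref{g0}, the $y$-integral has phase $2t\log\tanh y\mp2Ty$. Split it dyadically. The pieces are negligible in total, except those with the upper sign and $y\asymp t/T$. There the stationary point is given by $\sinh2y=2t/T$, and the second derivative has size $T^2/t$. Stationary phase gives an amplitude of size $MT\cdot t^{-1/2}\cdot(t/T)^{2\sigma}t^{-1/2}$, as claimed. The critical value $\phi$ has partial derivatives $2\log\tanh y$ and $-2y$, which is \eqref{phase}.
\end{proof}

\section{An Uncertainty Principle for Periodic Vectors}

For a real symbol $p$ and real $s$, let $\U_p(s)=\exp(is\,\Op(p)/\hbar)$. We call $u\in L^2(\mathbb R)$ \emph{$(p,\rho)$-periodic} if
\[
\|u\|\lesssim1,\qquad\|\U_p(\rho)u-u\|\lesssim\rho .
\]
It follows that $\U_p(s)u=u+O^*(|s|)$ for all $s\in\rho\mathbb Z$. Informally, the spectrum of $\Op(p)$ on $u$ lies within about $\hbar$ of a progression with the much larger step $2\pi\hbar/\rho$.

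\begin{lem}\label{transfer}
Let $G=O^*(1)$ satisfy $G\,\Op(p)=\Op(p')G+O^*(\hbar)$. If $u$ is $(p,\rho)$-periodic, then $Gu$ is $(p',\rho)$-periodic. In particular, $\Op(\chi)u$ is $(p,\rho)$-periodic for any tame $\chi$.
\end{lem}

\begin{proof}
The $s$-derivative of $\U_{p'}(-s)G\,\U_p(s)$ is $O^*(1)$.
\end{proof}

\begin{lem}\label{step}
Let $u$ be $(p,\rho)$-periodic and let $u'$ be $(p',\rho')$-periodic. Suppose that $0<\theta\leqslant\kappa\leqslant1$, that $\rho'\leqslant\kappa\theta$, and that $\theta^n\leqslant\hbar$ for a fixed $n$. Then there are a real $s$ with $\kappa\theta\leqslant|s|\leqslant\theta$ and a $(p'',\rho)$-periodic vector $u''$ such that
\[
|\langle u,u'\rangle|^2\lesssim|\langle u,u''\rangle|+\kappa,\qquad p''=\sum_{0\leqslant l<n}\frac{s^l}{l!}H_{p'}^lp .
\]
\end{lem}

\begin{proof}
Let $\mathbb E$ denote the average over $\rho'\mathbb Z\cap[0,\theta]$. By the periodicity of $u'$,
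\[
\langle u,u'\rangle=\langle\mathbb E_s\,\U_{p'}(s)u,u'\rangle+O^*(\theta).
\]
Cauchy--Schwarz then gives
\[
|\langle u,u'\rangle|^2\lesssim\mathbb E_{s_1}\mathbb E_{s_2}|\langle u,\U_{p'}(s_1-s_2)u\rangle|+\theta .
\]
The pairs with $|s_1-s_2|<\kappa\theta$ form a proportion $O(\kappa)$. Among the others, choose $s=s_1-s_2$ so that the summand is largest, and put $u''=\U_{p'}(s)u$.

By Lemma \ref{calc}, for any symbol $a$,
\[
\frac d{ds}\,\U_{p'}(s)\Op(a)\U_{p'}(-s)=\U_{p'}(s)\Op(H_{p'}a)\U_{p'}(-s)+O^*(\hbar).
\]
Integrating this $n$ times gives $\U_{p'}(s)\Op(p)\U_{p'}(-s)=\Op(p'')+O^*(\hbar+\theta^n)$. Now apply Lemma \ref{transfer}.
\end{proof}

\begin{prop}\label{UP}
Fix $0<\mu\leqslant\frac12$ and an integer $d\geqslant1/\mu$. Let $u$ be $(p,\rho)$-periodic and let $u'$ be $(p',\rho')$-periodic, with $\rho,\rho'\leqslant\hbar^\mu$. Then, for any symbol $\chi$,
\[
\big\langle\Op(\chi\cdot H_p^dp')u,\,u'\big\rangle\lesssim\hbar^{\mu/(3d2^d)} .
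\]
\end{prop}

\begin{proof}
Put $\theta=\hbar^{(1-2\mu/3)/d}$ and $\kappa=\hbar^{\mu/3d}$. Then $\theta\leqslant\kappa$, $\kappa\theta\geqslant\hbar^\mu$ and $\theta^{2d}\leqslant\hbar$. The vectors $w=\Op(\chi)u$ and $w^*=\Op(\chi H_p^dp')u$ are $(p,\rho)$-periodic.

Starting from $u_0=u'$ and $p_0=p'$, apply Lemma \ref{step} to the pairs $(w^*,u_i)$ for $0\leqslant i<d$. We obtain numbers $s_{i+1}$ and $(p_{i+1},\rho)$-periodic vectors $u_{i+1}$ with
\begin{equation}\label{chain}
|\langle w^*,u'\rangle|^{2^d}\lesssim|\langle w^*,u_d\rangle|+\kappa .
\end{equation}
Write $p_i=p+s_1\cdots s_i\,a_i$, so that $a_0=p'-p$. Since $H_{p_i}p=-s_1\cdots s_i\,H_pa_i$, we have
\[
a_{i+1}=-\sum_{1\leqslant l<2d}\frac{s_{i+1}^{l-1}}{l!}H_{p_i}^{l-1}H_pa_i .
\]
Hence each $a_i$ is a symbol, and $a_d-(-1)^dH_p^dp'$ is $\theta$ times a symbol. The number $\lambda=s_1\cdots s_d$ satisfies
\[
\hbar^{1-\mu/3}\leqslant|\lambda|\leqslant\hbar^{1-2\mu/3}.
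\]

Choose $r\in\rho\mathbb Z\cap[\hbar^\mu,2\hbar^\mu]$ and put $\omega=r\lambda/\hbar$. Both $|\omega|$ and $r/|\omega|$ are $O(\hbar^{\mu/3})$. Let $Q(s)=\U_{p_d}(-s)\U_p(s)$. For $0\leqslant s\leqslant r$,
\[
Q'(s)=-\frac{i\lambda}\hbar\,\U_{p_d}(-s)\Op(a_d)\U_p(s)=-\frac{i\lambda}\hbar Q(s)\big(\Op(a_d)+O^*(r)\big).
\]
Therefore $Q(r)=1-i\omega\Op(a_d)+O^*(\omega^2+|\omega|r)$. On the other hand, the periodicity of $w$ and $u_d$ gives $\langle Q(r)w,u_d\rangle=\langle w,u_d\rangle+O^*(r)$. Comparing the two formulae,
\[
\langle\Op(a_d)w,u_d\rangle\lesssim|\omega|+r+r/|\omega|\ll\hbar^{\mu/3}.
\]
Since $\Op(a_d)w=(-1)^dw^*+O^*(\theta)$, the right side of \eqref{chain} is $O^*(\kappa)$.
\end{proof}

\section{Applying the Kuznetsov--Motohashi Formula}

In this section and the next we prove the following formula.

\begin{prop}\label{dual}
For fixed $\sigma\geqslant\frac12$ with $\sigma\ne1$,
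\[
R_j(T,M)=\frac1{2\pi i}\int_{(\sigma)}\zeta(s)^2\zeta(1-s)^2\,\Xi(s)\,ds+O(MT^{-1+\eps}).
\]
\end{prop}

By Lemma \ref{small} it suffices to take $\sigma=\frac32$. Let $N=T^{A_0}$, where $A_0$ is a large absolute constant. A contour shift to $\Re z=-1$ and the functional equation give
\[
\sum_\ell\frac{\lambda_f(\ell)}{\sqrt\ell}V\Big(\frac\ell N\Big)=L(\tfrac12,f)+O\big((1+t_f)^2/N\big).
\]
The same holds for $\tau_{ir}(\ell)$, with the extra terms $\zeta(1\pm2ir)\wt V(\frac12\pm ir)N^{1/2\pm ir}$. These contribute negligibly, because $\wt V$ is negligible for $|r|\geqslant T/2$ and $h$ is negligible for $|r|\leqslant T/2$. Hence
\[
\int_0^\infty k\,d\mathscr M_3=\sum_\ell\frac{V(\ell/N)}{\sqrt\ell}\mathscr H(\ell)+O(1/T).
\]

Insert Lemma \ref{KM}. By Lemma \ref{Phi}, we may discard the last line of that formula and replace $\Phi^\pm(x)$ by $V(4x)\Phi^\pm(x)$. Let $\mathscr D$ and $\mathscr O$ be the contributions of the first and second lines.

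In $\mathscr O$ put $n=\ell\pm m$ and $x=m/\ell$, so that $m/n=x/(1\pm x)$ and $1/\ell=(1\pm x)/n$. Mellin inversion in $\ell/N$ and in $m/n$ gives
\[
\mathscr O=\frac1{(2\pi i)^2}\int_{(3/2)}\int_{(2)}\wt V(z)N^z\,\zeta(s)^2\zeta(1+z-s)^2\,\Xi(s,z)\,dz\,ds .
\]
Move the $z$-contour to $\Re z=-\frac14$. By \eqref{Xidecay}, the new integral is $O(T^{O(1)}N^{-1/4})$, which is $O(1/T)$. The pole at $z=0$ gives the integral in Proposition \ref{dual}. The double pole at $z=s$ gives
\[
\mathscr Z=\frac1{2\pi i}\int_{(3/2)}\zeta(s)^2\,(\partial_z+2\gamma)\big[\wt V(z)N^z\Xi(s,z)\big]_{z=s}\,ds .
\]

\section{Treating the Main Term}

It remains to show that
\begin{equation}\label{main}
\mathscr D+\mathscr Z=\frac8{\pi^2}\int_0^\infty k(r)S\Big(\log\frac r{2\pi}\Big)r\,dr+O(MT^{-1+\eps}).
\end{equation}

In $\mathscr Z$, move the contour to $\sigma=-\frac14$. The new integral is $O(1/T)$, and the residue at $s=1$ is negligible by Lemma \ref{small}. After a partial integration, the residue at $s=0$ equals
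\[
\mathop{\rm Res}_{s=0}\ \wt V(s)N^s\,(2\gamma-\partial_s)\big[\zeta(s)^2\Xi(s,z)\big]_{z=s}.
\]
We compute it on the circle $|s|=1/\log T$, using \eqref{Xismall} and Cauchy's estimate for the derivative of its error term. Similarly, Mellin inversion in $\ell$ expresses $\mathscr D$ as a residue at $0$ plus $O(1/T)$; there we use $\Re\frac{\Gamma'}\Gamma(\frac12+ir)=\log r+O(r^{-2})$. Put
\[
X=\log(r/2\pi),\qquad F(s)=(X+\gamma)\zeta(1+s)^2+\zeta(1+s)\zeta'(1+s).
\]
Then, up to the error in \eqref{main},
\[
\mathscr D+\mathscr Z=\frac4{\pi^2}\int_0^\infty k(r)\mathop{\rm Res}_{s=0}\Big[\wt V(s)N^s\big(F(s)+e^{-2sX}F(-s)\big)\Big]r\,dr .
\]
We have
\[
F(s)=-\frac1{s^3}+\frac X{s^2}+\frac{2\gamma(X+\gamma)}s+(X+\gamma)(\gamma^2-2\gamma_1)+\frac{\gamma_2}2-\gamma\gamma_1+O(s).
\]
It follows that $F(s)+e^{-2sX}F(-s)$ is regular at $s=0$, with value $2S(X)$. This proves \eqref{main} and Proposition \ref{dual}.

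\section{Applying the Uncertainty Principle}\label{sec7}

In this section and the next we prove Theorem \ref{thm4}. Put $\hbar=1/K$ and $L=K^{\eta'}$. The constant $0<\eta'\leqslant\eta/4$ will be chosen in \S\ref{sec8} in terms of $\eta$ alone, and $\eps$ is chosen last. In the present section $B=K^\eps$.

\subsection{Reduction to an Inner Product}

The approximate functional equation \cite[Theorem 5.3]{IK} reads
\[
|\zeta(\tfrac12+it)|^2=2\sum_{a,b\geqslant1}\frac{(a/b)^{it}}{\sqrt{ab}}V_1(ab;t)+O(t^{-A}),
\]
where $V_1$ is inert and decays rapidly for $ab>t$. We extract the common factor of $a$ and $b$, partition $ab$ and $a/b$ dyadically, and separate $t$ from $ab$ by Fourier inversion. At the cost of a factor $K^\eps$, it suffices to bound
\[
I=\int W(t/K)P_1(t)P_2(t)e^{i\phi(t)}dt,\qquad P_i(t)=\sum_{(a,b)=1}c_i(a,b)\Big(\frac ab\Big)^{it},
\]
where
\[
c_i(a,b)=\frac1{\sqrt{ab}}\,w_i\Big(\frac{ab}{Q_i}\Big)\psi\Big(\frac a{bX_i}\Big),\qquad Q_i\leqslant K^{1+\eps}.
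\]
Here $\psi$ is fixed. The functions $W$, $w_i$, $\psi$ are supported in $[\frac12,2]$, and their $n$-th derivatives are $O(K^{n\eps})$.

By partial integration, $I\ll K^{-A}$ unless $c=X_1X_2K^2/T^2\asymp1$. By symmetry we may assume $X_1\geqslant X_2$, so that $X_1\gg K^\eta$. Define the measures
\[
\nu_i^\pm=\sum_{(a,b)=1}c_i(a,b)\,\delta_{\pm\log(a/bX_i)} .
\]
Each has $O(Q_i)$ atoms, at mutual distance $\gg1/Q_i$.

\begin{lem}\label{Farey}
Let $W$ be tame and supported in $[\frac13,3]$, and let $u=\hbar^{1/2}W(D)\nu_i^\pm$. Put $\mathcal R_0=[-2,2]\times[\frac13,3]$. Then $\|u\|\lesssim1$, and $\Op(\chi)u=u+O^*(\hbar)$ for any symbol $\chi$ equal to $1$ on $\mathcal R_0$. If $X_i\geqslant10$, and $p$ is a real symbol equal to $\xi e^{\mp v}$ on $\mathcal R_0$, then $u$ is $(p,1/X_i)$-periodic.
\end{lem}

\begin{proof}
Call a function a \emph{bump at $x$} if it is $O^*(\hbar^{-1/2}(1+|v-x|/\hbar)^{-2})$. A linear combination of bumps, at points of mutual distance $\gtrsim\hbar$, has norm $O^*(1)$ times the $\ell^2$-norm of its coefficients.

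The function $e_x=\hbar^{1/2}W(D)\delta_x$ is a bump at $x$. Replacing $(v+v')/2$ by $x$ in the kernel of $\Op(p)$ shows that, for any symbol $p$,
\begin{equation}\label{freeze}
\Op(p)e_x=p(x,D)e_x+\hbar\cdot(\text{a bump at }x).
\end{equation}
This proves the first two assertions.

Let each atom move according to $dx/ds=-e^{\mp x}$, and let $u(s)$ be the resulting vector. By \eqref{freeze}, $(\partial_s-i\Op(p)/\hbar)e_{x(s)}$ is a bump at $x(s)$. Hence $\U_p(s)u=u(s)+O^*(|s|)$ for $|s|\leqslant1/10$.

At $s=\mp1/X_i$, the atom belonging to $(a,b)$ has moved to the point belonging to $(a+b,b)$. This map preserves coprimality, and $c_i(a+b,b)-c_i(a,b)\lesssim X_i^{-1}Q_i^{-1/2}$. So $u(s)=u+O^*(1/X_i)$.
\end{proof}

Put $\varphi(\xi)=\hbar\,\phi(K\xi)+\xi\log(X_1X_2)$. Then $e^{\varphi'(\xi)}=c\,\xi^2\exp(\hbar^\eta\beta(\xi))$. Modify $\varphi$ outside $[\frac14,4]$ so that $\varphi'$ is tame on $\mathbb R$. Fix a real $W_1$, supported in $[\frac13,3]$ and equal to $1$ on $[\frac12,2]$, and define
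\[
u=\hbar^{1/2}e^{i\varphi(D)/\hbar}W(D)\nu_1^-,\qquad u'=\hbar^{1/2}W_1(D)\overline{\nu_2^+}.
\]
By Fourier inversion,
\[
I=2\pi K\,\mathscr S,\qquad\mathscr S=\hbar^{1/2}\int u\,d\nu_2^+=\langle u,u'\rangle .
\]
We have to show that $\mathscr S\ll K^{-\delta}$.

Let $C_0$ be a large constant. Put $\mathcal R=[-C_0,C_0]\times[\frac14,4]$ and
\[
y=\xi^3e^v .
\]
Fix a real $\chi$, supported in $\mathcal R$ and equal to $1$ on $[1-C_0,C_0-1]\times[\frac13,3]$. We apply Lemma \ref{Farey} with $p=\xi e^v$ on a sufficiently large rectangle, followed by Lemmas \ref{calc} and \ref{transfer}. This gives a real symbol $Y$ and a number $\rho=c/X_1\ll\hbar^\eta$ such that
\begin{equation}\label{uprop}
\begin{gathered}
u\text{ is }(Y,\rho)\text{-periodic},\qquad\Op(\chi)u=u+O^*(\hbar),\\
(Y-y)/\hbar^\eta\text{ is tame on }\mathcal R.
\end{gathered}
\end{equation}
In the coordinates $(y,\xi)$ we have $H_y=-y\,\partial_\xi$.

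\subsection{The Case $X_2\leqslant1/L$}

Apply Lemma \ref{Farey} with $a$ and $b$ interchanged. It shows that $u'$ is $(p',X_2)$-periodic, where $p'=\xi e^v=y\xi^{-2}$ on $\mathcal R$. For any $d$,
\[
H_y^dp'=(d+1)!\,y^{d+1}\xi^{-d-2}\asymp1 .
\]
So $\chi/H_Y^dp'$ is a symbol when $K$ is large. Proposition \ref{UP}, with $\mu=\eta'$, gives $\mathscr S\lesssim\hbar^\delta$ for some $\delta=\delta(\eta')>0$.

\subsection{The Case $X_2\geqslant L$}

Now $u'$ is $(p_0,1/X_2)$-periodic, where $p_0=\xi e^{-v}=\xi^4/y$ on $\mathcal R$. Since $H_y^5p_0=0$, Proposition \ref{UP} does not apply directly. We first raise the degree in $\xi$.

Choose $n\geqslant1$ with $d=4\cdot3^{2^n-1}\geqslant1/\eta'$, and put $\delta_1=\eta'/(3d2^d)$ and $\alpha=\delta_1/2d$. Apply Lemma \ref{step} $n$ times, with $\theta=\kappa=\hbar^\alpha$ and with $u$ always as the first vector. We obtain $s_1,\dots,s_n$ with $\hbar^{2\alpha}\leqslant|s_i|\leqslant\hbar^\alpha$, and a $(p_n,\rho)$-periodic vector $u_n$, such that
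\begin{equation}\label{raise}
|\mathscr S|^{2^n}\lesssim|\langle u,u_n\rangle|+\hbar^\alpha .
\end{equation}
Define $\bar p_0=\xi^4/y$ and $\bar p_{i+1}=y\circ\exp(s_{i+1}H_{\bar p_i})$. By \eqref{uprop}, Taylor's formula and induction, $(p_n-\bar p_n)/\hbar^\eta$ is tame on $\mathcal R$.

We now compute $\bar p_n$. The flow $\mathsf a_s$ of $H_y$ fixes $y$ and sends $\xi$ to $\xi-sy$. The flow $\mathsf b_s$ of $H_{\bar p_0}$ fixes $\bar p_0$ and sends $\xi$ to $\xi+s\bar p_0$. We have $\bar p_i=y\circ F_i$, where
\[
F_1=\mathsf b_{s_1},\qquad F_{i+1}=F_i^{-1}\mathsf a_{s_{i+1}}F_i .
\]
Thus $F_n$ is an alternating word $\mathsf b\,\mathsf a\cdots\mathsf b$ of length $2^n-1$. Follow a point through this word, using $y\bar p_0=\xi^4$. We find that $\bar p_n=x_{2^n}$, where
\[
x_0=y,\quad\xi_0=\xi,\qquad x_{l+1}=\xi_l^4/x_l,\quad\xi_{l+1}=\xi_l+r_{l+1}x_{l+1},
\]
and each $r_l$ is one of the numbers $\pm s_i$.

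All $x_l$ and $\xi_l$ lie in $\mathbb R[y^{\pm1}][\xi]$. Indeed, by induction $x_l$ divides $\xi_{l-1}^4$, and $\xi_l\equiv\xi_{l-1}\pmod{x_l}$, so $x_l$ divides $\xi_l^4$. For $l\geqslant1$ the degree of $x_l$ is $4\cdot3^{l-1}$, and its leading coefficient $C_l$ satisfies $C_1=1/y$ and $C_{l+1}=r_l^4C_l^3$. Hence $\bar p_n$ has degree $d$, and
\[
H_y^d\bar p_n=d!\,\Lambda\,y^{3d/4},
\]
where $\Lambda$ is a product of at most $d/2$ of the $r_l$. In particular, $|\Lambda|\geqslant\hbar^{\alpha d}=\hbar^{\delta_1/2}$.

Proposition \ref{UP}, with the symbol $\chi y^{-3d/4}$, gives $\Lambda\langle u,u_n\rangle\lesssim\hbar^{\delta_1}$. By \eqref{raise}, $\mathscr S\lesssim\hbar^{\alpha/2^n}$.

\section{Applying the Farey Dissection and the Large Sieve}\label{sec8}

It remains to treat the case $1/L<X_2<L$. Write $Q=Q_2$ and $w=w_2$, and put
\[
Z=L^{A_1},\qquad q=Z^{A_2},
\]
where $A_1$ and $A_2$ are large absolute constants. Exponents written as $O(1)$ in this section are absolute and independent of $A_1$, $A_2$. We take $\eta'$ so small that $q^2\leqslant K$, and $\eps$ so small that $\|u\|\leqslant L$, $Q\leqslant KL$ and $K^{2\eps}\leqslant L$.

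From now on $B=L$. The exponents of $B$ hidden in $\lesssim$ will depend on $\eta$, but not on $\eta'$.

\subsection{Small Denominators}

Suppose that $Q\leqslant q^4$. Then $u'$ is a combination of $O^*(1)$ vectors $e_x=\hbar^{1/2}W_1(D)\delta_x$. Let $p'$ be a real symbol equal to $v-x$ on $\mathcal R$. By \eqref{freeze}, $\Op(p')e_x=O^*(\hbar)$, so $e_x$ is $(p',\rho)$-periodic. Moreover,
\[
H_y^dv=3(d-1)!\,(y/\xi)^d\asymp1 .
\]
Proposition \ref{UP}, with $\mu=\eta/2$, gives $\mathscr S\lesssim\hbar^{\delta_0}$ for some $\delta_0=\delta_0(\eta)>0$. This suffices if $\eta'$ is small. We assume henceforth that $Q>q^4$.

\subsection{The Dissection}

Let $f(v)=\psi(e^v/X_2)\,u(v-\log X_2)$. Then $\|f\|\ll L$, $\|f'\|\ll KL$, and
\[
\mathscr S=\hbar^{1/2}\sum_{(a,b)=1}\frac{w(ab/Q)}{\sqrt{ab}}f\Big(\log\frac ab\Big).
\]
Translate $Y$, $\chi$, $\mathcal R$ by $\log X_2$, and multiply $Y$ by $X_2$. Then \eqref{uprop} holds for $f$, with a period $\rho\leqslant\hbar^{\eta/2}$. By \eqref{Gal}, any set of $n$ pairs $(a,b)$ contributes to $\mathscr S$, in absolute value,
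\begin{equation}\label{few}
\ll L^{O(1)}(n/Q)^{1/2}.
\end{equation}

To consecutive Farey fractions $a_2/b_2<a_1/b_1$ of order $q$, attach the matrix
\[
g=\begin{pmatrix}a_1&a_2\\b_1&b_2\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).
\]
It maps $(0,\infty)$ onto the interval between them. We keep the $O(Lq^2)$ intervals that meet $[1/2L,2L]$. Call $g$ \emph{good} if $b_1,b_2\geqslant q/Z$. Since $b_1+b_2>q$, the other intervals have total length $O(L/Z)$.

Let $\chi_1(v)$ be a smooth cut-off with bounded derivatives, equal to $1$ for $|v|\leqslant2\log Z$ and to $0$ for $|v|\geqslant2\log Z+1$. If $g$ is good, the points $g(e^v)$ with $\chi_1(v)\ne1$ fill a proportion $O(1/Z)$ of its interval.

A reduced fraction $a/b$ inside the interval of $g$ is given by $\binom ab=g\binom{a'}{b'}$, with coprime $a',b'\geqslant1$. Let $\mathscr S_1$ be the part of $\mathscr S$ coming from good $g$, with the extra weight $\chi_1(\log(a'/b'))$. The remaining part involves $O(QL^2/Z+Lq^2)$ pairs, so \eqref{few} gives
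\begin{equation}\label{bad}
\mathscr S=\mathscr S_1+O\big(L^{O(1)}Z^{-1/2}\big).
\end{equation}

In $\mathscr S_1$ we have $a',b'\leqslant H$ for some $H\asymp Z\sqrt{QL}/q$, and we retain this restriction. Put $m_g(v)=\log g(e^v)$. At $v=\log(a'/b')$,
\[
m_g'(v)=\frac{e^v}{(a_1e^v+a_2)(b_1e^v+b_2)}=\frac{a'b'}{ab}.
\]
Apply Mellin inversion to $w$, truncated at height $L$. For some real $\tau$ with $|\tau|\leqslant L$, we get
\[
\mathscr S_1\ll L\hbar^{1/2}\sum_{\substack{a',b'\leqslant H\\(a',b')=1}}\frac{|F(\log(a'/b'))|}{\sqrt{a'b'}}+\hbar,
\]
where
\[
F=\sum_{g\text{ good}}f_g,\qquad f_g=\chi_1\cdot(m_g')^{1/2+i\tau}\cdot f\circ m_g .
\]
The intervals are disjoint, so $\sum\|f_g\|^2\leqslant\|f\|^2$. Also $m_g'\ll LZ^2/q^2$ and $|m_g''|\leqslant m_g'$, so $\sum\|f_g'\|^2\ll Z^{O(1)}K^2/q^4$. It follows that $\|F'\|\ll Z^{O(1)}K/q$. We claim that
\begin{equation}\label{orth}
\|F\|\ll L^{O(1)} .
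\end{equation}
Given this, Cauchy--Schwarz and \eqref{Gal} yield
\[
\mathscr S_1^2\ll L^3\hbar\,\big(H^2\|F\|^2+\|F\|\,\|F'\|\big)+\hbar^2\ll Z^{O(1)}/q .
\]
Together with \eqref{bad}, this gives $\mathscr S\ll1/L$ once $A_1$ and $A_2$ are large.

\subsection{Almost Orthogonality}

To prove \eqref{orth}, let $g$ and $g'$ be good, and write $g'g^{-1}=\left(\begin{smallmatrix}e_1&e_2\\e_3&e_4\end{smallmatrix}\right)$.

If $e_1e_3=0$, then one row of $g'$ is the bottom row of $g$. A given row occurs in $O(L)$ of our matrices. So these pairs contribute $O(L\|f\|^2)$ to $\|F\|^2$.

Suppose that $e_1e_3\ne0$. Let $\chi_2$ be a slightly wider cut-off than $\chi_1$, with $\chi_1\chi_2=\chi_1$. Modify $m_g$ away from the support of $\chi_2$ so that it satisfies the hypotheses of Lemma \ref{calc}. Put $Y_g=Y\circ\wt m_g$ and $\chi_g=\chi_2\cdot\chi\circ\wt m_g$. By Lemmas \ref{calc} and \ref{transfer}, $f_g$ is $(Y_g,\rho)$-periodic, and
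\[
\langle f_g,f_{g'}\rangle=\langle\Op(\chi_g\chi_{g'})f_g,f_{g'}\rangle+O^*(\hbar).
\]

The map $\wt m_g$ is symplectic, so we may use it to transport the support of $\chi_g\chi_{g'}$ into $\mathcal R$ and compute Poisson brackets there. Put $x=e^v=y\xi^{-3}$. The map $\wt m_{g'}\wt m_g^{-1}$ is
\[
x\mapsto\frac{e_1x+e_2}{e_3x+e_4},\qquad\xi\mapsto\xi\,\frac{(e_1x+e_2)(e_3x+e_4)}x .
\]
Hence, up to $\hbar^\eta$ times tame functions, $Y_g$ becomes $y$ and $Y_{g'}$ becomes
\[
y'=y\,x^{-4}(e_1x+e_2)^4(e_3x+e_4)^2=y\sum_{l=-4}^2\beta_lx^l,\qquad\beta_2=e_1^4e_3^2\geqslant1 .
\]
The terms with $l\leqslant0$ are polynomials in $\xi$ of degree at most $12$. Fix $d\geqslant\max(13,2/\eta)$. Then
\[
H_y^dy'=y(y/\xi)^d\big((6)_d\,\beta_2x^2+(3)_d\,\beta_1x\big),
\]
and therefore
\[
(\xi/y)H_y^{d+1}y'-(d+3)H_y^dy'=3\,(6)_d\,\beta_2\,x^2y\,(y/\xi)^d\gtrsim1 .
\]
It follows that there are symbols $\chi'$, $\chi''$, $\chi'''$ with
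\[
\chi_g\chi_{g'}=\chi'H_{Y_g}^dY_{g'}+\chi''H_{Y_g}^{d+1}Y_{g'}+\hbar^\eta\chi''' .
\]
Proposition \ref{UP}, with $\mu=\eta/2$, gives $\langle f_g,f_{g'}\rangle\lesssim\hbar^{\delta_0}$ for some $\delta_0=\delta_0(\eta)>0$. These pairs thus contribute $O(L^CK^{-\delta_0})$ to $\|F\|^2$, with $C=C(\eta)$. Choosing $\eta'\leqslant\delta_0/C$ proves \eqref{orth}, and completes the proof of Theorem \ref{thm4}.

\section{Conclusion}

\subsection{Proof of Theorem \ref{thm1}}

Suppose first that $M\geqslant T^{1/2+\eta}$. For $\sigma>1$, Lemmas \ref{small} and \ref{large} bound the integral in Proposition \ref{dual} by $MT^{1-2\sigma}(T^{1+2\eps}/M)^{4\sigma-1}$. This is negligible for large $\sigma$, so $R_j\ll MT^{-1+\eps}$. Integrate \eqref{grad} along the curve $M=T^{2/3}$, and then in $M$ alone. We obtain $E_3(T,M)\ll T^\eps$ in this range.

Suppose next that $M\leqslant T^{2/3}$, and take $\sigma=\frac12$. By \eqref{means}, the range $|t|\ll T^{1/4}$ contributes $O(MT^{1/4+\eps})=O(T^{11/12+\eps})$. Split the rest smoothly into ranges $|t|\asymp K$, with $T^{1/4}\leqslant K\ll T^{1+2\eps}/M$. By Lemma \ref{large}, Theorem \ref{thm4} applies with $\eta/2$ in place of $\eta$. So each range contributes $O(MK^{1-\delta})=O(T^{1+2\eps-\delta/4})$.

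Hence $R_j\ll T^{1-\delta}$, with a new $\delta$. Integrating the second identity in \eqref{grad} from $M$ to $T^{2/3}$ gives the bound for $E_3(T,M)$.

\subsection{Proof of Theorem \ref{thm2}}

For $M\geqslant T^{1/3+\eta}$, the formula \eqref{Xismall} applies on $\sigma=\frac12$ for all $|t|\leqslant T^{1+2\eps}/M$. Its error term contributes $O(T^{2+\eps}/M^3)$, by \eqref{means}. Thus, up to the error in \eqref{d4},
\begin{equation}\label{zeta4}
E_3^\natural(T,M)=\frac2{\pi^2}\cdot\frac1{2\pi i}\int_{(1/2)}\zeta(1-s)^4k^*(s)\,ds .
\end{equation}
Apart from a harmless cut-off, $k^*(1-s)$ is $2\pi^2$ times the Mellin transform of $k(2\pi\sqrt x)$. Shifting the contour to $\sigma=-1$ and using \eqref{res} gives \eqref{d4}.

Now let $M\asymp\sqrt T$. In \eqref{zeta4}, apply the functional equation $\zeta(1-s)=\mathsf X(s)\zeta(s)$ and expand $\zeta(s)^4$ far to the right. The terms with $n>T^\eps$ are negligible. For the others we return to $\sigma=\frac12$, where, for $1\leqslant t\leqslant T^{1/2+\eps}$,
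\begin{align*}
\mathsf X(s)^4&=-(t/2\pi e)^{4it}+O(1/t),\\
k^*(s)&=2\pi^{3/2}M(T/2\pi)^{-2it}e^{-(Mt/T)^2}+O(T^\eps).
\end{align*}
The $n$-th term has its stationary point at $t_n=\sqrt{2\pi T}\,n^{1/4}$. The phase there is $-4t_n$, and its second derivative is $4/t_n$. Stationary phase gives \eqref{secondary}.

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}

By \eqref{grad} and Theorem \ref{thm1}, the upper bound follows from
\begin{equation}\label{ms}
\int_X^{2X}R_1(T,M)^2dT\ll X^{5/2+\eps},\qquad X^\eta\leqslant M\leqslant X^{2/3}.
\end{equation}
Take $\sigma=\frac58$ in Proposition \ref{dual}. The range $|t|\ll X^\eps$ contributes $O(MX^{-1/4+\eps})$ to $R_1$, which is acceptable.

For $t,t'\asymp K\ll X^{1+2\eps}/M$, partial integration and \eqref{phase} show that the smoothed $T$-integral of $W(t,T)\overline{W(t',T)}e^{i\phi(t,T)-i\phi(t',T)}$ is $O(X(1+|t-t'|)^{-2})$. Also $|\zeta(1-s)|^2\asymp K^{1/4}|\zeta(s)|^2$. So this range contributes to \eqref{ms}
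\[
\ll M^2KX^{1/2}\int_{t\asymp K}|\zeta(\tfrac58+it)|^8dt\ll X^{5/2+O(\eps)},
\]
by \eqref{means}. This proves \eqref{ms}.

For the lower bound, let $M_1=2\sqrt X$ and $\vartheta(T)=w(T/X)\cos(4\sqrt{2\pi T}-\pi/4)$, where $w\geqslant0$ is a fixed non-zero smooth function supported in $(1,2)$. Only the term $n=1$ of \eqref{secondary} correlates with $\vartheta$, so
\[
\Big|\int\vartheta(T)E_3^\natural(T,M_1)\,dT\Big|\gg X^{7/4}.
\]
By \eqref{grad}, the integral equals $-\sqrt\pi M_1\int\vartheta'(T)E_3(T,M_1)\,dT$, and $M_1\vartheta'\ll1$. For $0\leqslant M\leqslant\sqrt X$, the function $E_3(\cdot,M_1)$ is a Gaussian average of $E_3(\cdot,M)$ of width at most $M_1$. Therefore
\begin{equation}\label{L1}
\int_X^{2X}|E_3(T,M)|\,dT\gg X^{7/4},\qquad0\leqslant M\leqslant\sqrt X .
\end{equation}
Cauchy--Schwarz completes the proof of Theorem \ref{thm3}.

Next, let $w_1\geqslant0$ be a fixed smooth function of compact support in $(0,\infty)$, equal to $1$ on $[1,2]$. Gaussian averaging over a length $X^{2/3}$ changes $w_1(T/X)$ by $O(X^{-2/3})$. Theorem \ref{thm1} and Qi's bound $E_3(T)\ll T^{1+\eps}$ therefore give
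\[
\int w_1(T/X)E_3(T)\,dT\ll X^{4/3+\eps}.
\]
Together with \eqref{L1} for $M=0$, this proves $E_3(T)=\Omega_\pm(T^{3/4})$.

Finally, apply Theorem \ref{thm1}, with $\eta/3$ in place of $\eta$ and $M=T^{\eta/2}$, at the points $T+T^\eta/3$ and $T+2T^\eta/3$. We find $T_1<T_2$ in $[T,T+T^\eta]$ with $E_3(T_1)\geqslant-CT^{1-\delta}$ and $E_3(T_2)\leqslant CT^{1-\delta}$. Since $L(\frac12,f)\geqslant0$ by \cite{KS}, the function $E_3$ has no downward jumps. Hence $|E_3|\leqslant CT^{1-\delta}$ somewhere in $[T_1,T_2]$, which proves Corollary \ref{cor}.

\end{document}
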